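\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\isp}{\mathsf{ISP}(\omega_2)}
\newcommand{\mm}{\mathsf{MM}}
\newcommand{\pfa}{\mathsf{PFA}}
\newcommand{\rp}{\mathsf{RP}}

\begin{document}

\title{Guessing models in c.c.c.\ extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{2020 \emph{Mathematics Subject Classification:}
Primary 03E57; Secondary 03E35, 03E05.}

\thanks{\emph{Key words and phrases.} guessing model, tree property,
indestructibility, Martin's Maximum, weak Kurepa tree.}

\begin{abstract}
We prove that Martin's Maximum implies that the guessing model principle
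$\isp$ holds in every c.c.c.\ forcing extension. The same conclusion
follows from $\pfa^+$. This strengthens the theorem of Cox and Krueger that
$\isp$ is consistent with a large continuum: the reals may be added by any
c.c.c.\ forcing, and in particular Martin's axiom can hold. It also solves
the problem of whether the tree property at $\omega_2$ can be indestructible
under all c.c.c.\ forcings.
\end{abstract}

\maketitle

Weiss's principle $\isp$ transfers to $\omega_2$ a tree property which
characterizes supercompactness among inaccessible cardinals \cite{weiss}.
Viale and Weiss \cite{VW} reformulated it in terms of guessing models and
derived it from $\pfa$. It rules out both $\omega_2$-Aronszajn trees and
weak Kurepa trees. Cox and Krueger \cite{CK} showed that it puts no upper
bound on the continuum, by adding Cohen reals alongside a strongly proper
collapse of a supercompact cardinal. Further models of the principle built
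with side conditions appear in \cite{CK2} and \cite{JK}.

It is natural to ask which other ways of adding reals are compatible with
$\isp$. Honzik, Lambie-Hanson and Stejskalov\'a \cite{HLS} proved that
adding Cohen reals preserves the principle over any ground model. In
Mitchell's model it is preserved by c.c.c.\ forcings of size $\omega_1$, by
an argument of Unger (\cite{unger}; see \cite{LS}). On the other hand,
Lambie-Hanson and Stejskalov\'a \cite{LS} recently found a model in which a
Suslin tree destroys it. They record as open the question whether even the
tree property at $\omega_2$ can be preserved by all c.c.c.\ forcings. For
the nonexistence of weak Kurepa trees, a model with this kind of
indestructibility is given in a preprint of Mohammadpour \cite{moh}.

Our main theorem, Theorem 5.3, places no restriction on the c.c.c.\ forcing.
It states that if either Martin's Maximum or $\pfa^+$ holds, then
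\emph{every c.c.c.\ forcing poset forces $\isp$}. Thus a supercompact
cardinal, the hypothesis used in \cite{CK}, gives models in which the
continuum has any prescribed value $\lambda \ge \omega_2$ of uncountable
cofinality and $\isp$ is c.c.c.\ indestructible. For regular $\lambda$ these
models can satisfy Martin's axiom.

The proof does not analyze quotient forcings. We build a perfect tree of
countable models such that, in the c.c.c.\ extension, a set which is
approximated along two different branches is guessed. Perfect trees of
models go back to Gitik \cite{gitik} and Veli\v{c}kovi\'c \cite{vel}. The
arguments closest to ours are those of Torres-P\'erez and Wu \cite{TW} and
of Sakai and Veli\v{c}kovi\'c \cite{SV}, who use end extensions of countable
models to derive tree properties in the ground model from strong Chang's
conjecture and from stationary reflection. The new difficulty is that the
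tree of models must be built in the ground model and work for every generic
filter. We meet it by interleaving transfinite sequences of end extensions.

\bigskip

Section 1 collects definitions and standard facts. Section 2 shows that
under $\pfa$ and Chang's conjecture no c.c.c.\ forcing adds a weak Kurepa
tree. Section 3 studies interleaved end extensions, and Section 4 assembles
them into a perfect tree. Section 5 proves the main theorem. Section 6
gives the consistency result and discusses the hypotheses.

\section{Background}

We take the basic theory of proper forcing and stationary sets for granted.
The following definitions are the ones used in \cite{CK}.

\begin{definition}
A set $N$ is \emph{$\omega_1$-guessing} if the following holds for every set
of ordinals $d \subseteq N$ with $\sup(d) < \sup(N \cap On)$: if
$d \cap b \in N$ for all countable $b \in N$, then $d = t \cap N$ for some
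$t \in N$.
\end{definition}

\begin{definition}
The principle $\isp$ says that for every large enough regular $\lambda$, the
$\omega_1$-guessing $N \prec H(\lambda)$ with $N \cap \omega_2 \in \omega_2$
form a stationary subset of $P_{\omega_2}(H(\lambda))$.
\end{definition}

A \emph{weak Kurepa tree} is a tree of height and size $\omega_1$ with at
least $\omega_2$ cofinal branches.

Martin's Maximum, $\mm$, is the forcing axiom for $\omega_1$ many dense sets
and posets which preserve stationary subsets of $\omega_1$ \cite{FMS}. The
axiom $\pfa^+$ strengthens $\pfa$ by requiring the filter to interpret one
given name for a stationary subset of $\omega_1$ as a stationary set. Each
of these axioms implies $\pfa$ and the following three statements.

\bigskip

\noindent $\mathsf{OCA}$: every open graph on a separable metrizable space
either has an uncountable complete subgraph or is a union of countably many
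independent sets.

\medskip

\noindent $\rp$: for every regular $\chi \ge \omega_2$ and every stationary
$S \subseteq [H(\chi)]^\omega$, there is a continuous $\in$-chain
$\langle N_\xi : \xi < \omega_1 \rangle$ of countable elementary
substructures of $H(\chi)$ such that $\{ \xi : N_\xi \in S \}$ is stationary.

\medskip

\noindent \emph{Chang's conjecture}: for every large enough regular $\chi$,
each member of $H(\chi)$ belongs to some $K \prec H(\chi)$ such that
$K \cap \omega_1$ is countable and $K \cap \omega_2$ is uncountable.

\bigskip

Todor\v{c}evi\'c \cite{tod} proved $\mathsf{OCA}$ from $\pfa$. For the
derivation of $\rp$ from $\mm$, see \cite{FMS} and \cite{FJ}. To derive it
from $\pfa^+$, use the $\sigma$-closed poset of countable continuous
$\in$-chains. Chang's conjecture follows from $\rp$, as we recall after
Lemma 3.2.

Let $\q$ be c.c.c.\ and let $G$ be a $V$-generic filter on $\q$. For any set
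$Z$ we write $Z[G]$ for the set of interpretations of the $\q$-names in $Z$.
If $\chi$ is regular and uncountable and $\q \in N \prec H(\chi)$, then
$$
N[G] \prec H(\chi)[G] = H(\chi)^{V[G]}
\quad \text{and} \quad N[G] \cap V = N .
$$
Moreover, stationary sets of countable sets remain stationary in $V[G]$. We
also need Easton's lemma in the following form.

\begin{lemma}
Let $\q$ be c.c.c.\ and $\mathbb S$ be $\sigma$-closed. Suppose that
$e \in \q$ forces that $\dot D$ is a dense open subset of
$\check{\mathbb S}$. Then there are densely many $p \in \mathbb S$ such that
$e \Vdash \check p \in \dot D$.
\end{lemma}

\begin{proof}
Below a given member of $\mathbb S$, choose decreasing conditions $p_\alpha$,
together with pairwise incompatible $e_\alpha \le e$ such that
$e_\alpha \Vdash \check p_\alpha \in \dot D$. At some countable stage the
$e_\alpha$ form a maximal antichain below $e$. Take a lower bound of the
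$p_\alpha$.
\end{proof}

\section{Weak Kurepa Trees}

The goal of this section is Theorem 2.2, which we will need in Section 5.
We begin with a lemma on clubs. Its proof combines the forcing for adding a
club with finite conditions (\cite{baum}, \cite{AS}) with
Todor\v{c}evi\'c's method of models as side conditions \cite{tod}. For a
club $C \subseteq \omega_1$, let $\xi^C$ be the least member of $C$ above
$\xi$.

\begin{lemma}
Assume $\pfa$. Let $\mathcal A$ be a family of at most $\omega_1$ countable
subsets of $\omega_1$. Then there is a club $C \subseteq \omega_1$ such that
each $c \in \mathcal A$ meets the interval $(\xi,\xi^C)$ for all but finitely
many $\xi \in C \cap c$.
\end{lemma}

\begin{proof}
Write $\delta_N := N \cap \omega_1$. A condition in $\p$ is a pair
$p = (f_p,A_p)$ satisfying:
\begin{enumerate}
\item $\dom(f_p)$ is a finite $\in$-chain consisting of $\emptyset$ and
countable elementary substructures of $H(\omega_2)$;
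\item $\delta_N \le f_p(N) < \omega_1$ for $N \in \dom(f_p)$, and
$f_p(N) < \delta_{N'}$ whenever $N \in N'$ are in $\dom(f_p)$;
\item $A_p$ is a finite set of countable subsets of $\omega_1$.
\end{enumerate}
Let $q \le p$ if $\dom(f_p) \subseteq \dom(f_q)$, $f_p \le f_q$ on
$\dom(f_p)$, $A_p \subseteq A_q$, and the following holds. Whenever
$N \in \dom(f_q) \setminus \dom(f_p)$, $c \in A_p$, and $\delta_N$ is a
non-maximal element of $c$, the set $c$ meets $(\delta_N,f_q(N)]$.

We check that $\p$ is proper. Let $N^* \prec H(\chi)$ be countable, where
$\chi$ is large and $p, \p \in N^*$. Put $N_0 := N^* \cap H(\omega_2)$ and
$\delta := \delta_{N_0}$. Adding the pair $(N_0,\delta)$ to $f_p$ gives a
condition $q \le p$. To see that $q$ is $N^*$-generic, let $D \in N^*$ be
dense open and let $r \le q$ be in $D$. Let $N_0 \in \cdots \in N_{n-1}$ be
the members of $\dom(f_r) \setminus N_0$, and let
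$f := f_r \restriction N_0$. Note that $f \in N^*$.

Let $Y_n$ be the set of tuples
$(\delta_{N'_0},\ldots,\delta_{N'_{n-1}})$ for which there is $r' \in D$ such
that $f_{r'}$ extends $f$ and $\dom(f_{r'})$ consists of $\dom(f)$ followed
by $N'_0 \in \cdots \in N'_{n-1}$. For $i < n$, let $Y_i$ be the set of
$i$-tuples $\sigma$ such that $\sigma^\frown \xi \in Y_{i+1}$ for uncountably
many $\xi$. All of these sets belong to $N_0$. A countable set in $N_i$
cannot have $\delta_{N_i}$ as a member, so downward induction gives
$(\delta_{N_0},\ldots,\delta_{N_{i-1}}) \in Y_i$ for all $i$. In particular,
$Y_0$ contains the empty tuple.

We may therefore pick $(\xi_0,\ldots,\xi_{n-1}) \in Y_n \cap N^*$ one
coordinate at a time, taking each coordinate as large below $\delta$ as we
wish. Put $\xi_n := \delta$. We arrange that for each $c \in A_r$, either
$c \cap \delta \subseteq \xi_0$, or else $c$ is cofinal in $\delta$ and meets
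each interval $(\xi_i,\xi_{i+1})$. Fix $r' \in D \cap N^*$ and models $N'_i$
witnessing that this tuple is in $Y_n$.

Let $A_s := A_r \cup A_{r'}$. Extend $f_r$ to $f_s$ by choosing
$f_s(N'_i) < \xi_{i+1}$ at least as large as $f_{r'}(N'_i)$, and such that
$(\xi_i,f_s(N'_i)]$ meets every $c \in A_r$ which is cofinal in $\delta$.
Then $s$ is a condition below $r$. It is also below $r'$, since the members
of $A_{r'}$ are bounded subsets of $\delta$. So $\p$ is proper.

For $\xi < \omega_1$, it is dense that some $N \in \dom(f_p)$ has
$\delta_N > \xi$. It is also dense that some $N \in \dom(f_p)$ has
$\delta_N \le \xi \le f_p(N)$: raise the value of $f_p$ at the last $N$ with
$\delta_N \le \xi$. For $c \in \mathcal A$, it is dense that $c \in A_p$. Let
$F$ be a filter meeting these dense sets, and let
$C := \{ \delta_N : p \in F,\ N \in \dom(f_p) \}$. For such $p$ and $N$, the
interval $(\delta_N,f_p(N)]$ misses $C$. Hence $C$ is a club. Finally, if
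$p \in F$ and $c \in A_p$, then $c$ meets $(\xi,\xi^C)$ for every
$\xi \in C \cap c$, except possibly for $\max(c)$ and the ordinals $\delta_N$
with $N \in \dom(f_p)$.
\end{proof}

\begin{thm}
Assume $\pfa$ and Chang's conjecture. Then every c.c.c.\ forcing poset forces
that there are no weak Kurepa trees.
\end{thm}

\begin{proof}
Suppose not. Restricting to a condition and identifying each level of the
tree with a subset of $\omega_1$, we get a c.c.c.\ poset $\q$ and names
$\dot b_\beta$, for $\beta < \omega_2$, for distinct functions from
$\omega_1$ to $\omega_1$. It is forced that if two of these functions agree
at $\xi$, then they agree below $\xi$.

Let $F_\beta(\xi)$ be the countable set of ordinals which some condition
forces to be $\dot b_\beta(\xi)$. Define
$$
l_\beta(\xi) := \min F_\beta(\xi) \quad \text{and} \quad
h_\beta(\xi) := \sup F_\beta(\xi).
$$
Let $C_\beta$ be the club of countable limit ordinals closed under $h_\beta$.

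We claim that there is a family $\mathcal K$ of at most $\omega_1$ functions
such that for all $\beta < \omega_2$ and $\delta \in C_\beta$, some
$k : \delta \to \delta$ in $\mathcal K$ satisfies
$l_\beta \restriction \delta \le k \le h_\beta \restriction \delta$
pointwise. Fix $\delta, \eta < \omega_1$ and consider
$$
X := \{ (l_\beta \restriction \delta, h_\beta \restriction \delta) :
\delta \in C_\beta, \ \eta \in F_\beta(\delta) \}
\subseteq {}^\delta \delta \times {}^\delta \delta ,
$$
with the product of the discrete topologies. Join $(l,h)$ to $(l',h')$ if
$h(\xi) < l'(\xi)$ or $h'(\xi) < l(\xi)$ for some $\xi < \delta$. This is an
open graph on a separable metrizable space. If the points given by $\beta$
and $\beta'$ are joined, then no condition forces
$\dot b_\beta(\delta) = \dot b_{\beta'}(\delta) = \eta$. Since $\q$ is
c.c.c., the graph has no uncountable complete subgraph. By $\mathsf{OCA}$,
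$X$ is a union of countably many independent sets. For a nonempty
independent set $I$, the function
$k(\xi) := \sup \{ l(\xi) : (l,h) \in I \}$ satisfies $l \le k \le h$ for all
$(l,h) \in I$. Collecting these functions over all $\delta$ and $\eta$ proves
the claim.

For $k \in \mathcal K$ let
$c(k) := \{ \xi \in \dom(k) : k[\xi] \subseteq \xi \}$. Apply Lemma 2.1 to
the sets $c(k)$ to obtain a club $C$. We show that for each $\beta$, the set
$$
B_\beta := \{ \xi \in C \cap C_\beta : l_\beta(\xi) \ge \xi^C \}
$$
is finite. If not, choose $\delta \in C_\beta$ with $B_\beta \cap \delta$
infinite, and let $k \in \mathcal K$ be given by the claim for $\beta$ and
$\delta$. Consider $\xi \in B_\beta \cap \delta$. Since
$k \le h_\beta \restriction \delta$, we have $\xi \in C \cap c(k)$. Any
member of $c(k)$ above $\xi$ is larger than
$k(\xi) \ge l_\beta(\xi) \ge \xi^C$. So $c(k)$ misses $(\xi,\xi^C)$ for
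infinitely many $\xi \in C \cap c(k)$, against the choice of $C$.

Now take $K \prec H(\chi)$ containing $\q$, $C$ and the sequence of names,
with $\delta := K \cap \omega_1$ countable and $K \cap \omega_2$ uncountable.
For $\beta \in K \cap \omega_2$ we have $\delta \in C \cap C_\beta$ and
$B_\beta \subseteq \delta$, and hence $l_\beta(\delta) < \delta^C$. So there
are $\eta$ and an uncountable set $J \subseteq K \cap \omega_2$ such that for
each $\beta \in J$, some $q_\beta$ forces $\dot b_\beta(\delta) = \eta$. For
distinct $\beta, \beta' \in J$, the c.c.c.\ gives $\xi < \omega_1$ such that
$\q$ forces $\dot b_\beta(\xi) \ne \dot b_{\beta'}(\xi)$. By elementarity we
can take $\xi < \delta$. Therefore $\{ q_\beta : \beta \in J \}$ is an
uncountable antichain, which is a contradiction.
\end{proof}

\section{Interleaving End Extensions}

Throughout this section and the next we assume $\rp$. Fix a c.c.c.\ poset
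$\q$, a regular cardinal $\lambda \ge \omega_2$, and a regular cardinal
$\theta$ with $\q, \lambda \in H(\theta)$. Put $H := H(\theta)^V$, and fix a
regular cardinal $\chi$ much larger than $|H|$. Every subset of $\lambda$ in
an extension by $\q$ has a name in $H$. The letter $G$ denotes an arbitrary
$V$-generic filter on $\q$.

Let $\mathcal C$ be the set of countable $N \prec H(\chi)$ in $V$ which
contain $\q$, $\lambda$ and $H$ as members. For $N \in \mathcal C$ and
$M \in [H]^{\omega_1}$, define
$$
N(M) := \{ f(M) : f \in N \text{ is a function with domain }
[H]^{\omega_1} \}.
$$
By the Tarski--Vaught test, $N(M) \in \mathcal C$. Also
$N \cup \{ M \} \subseteq N(M)$.

\begin{definition}
Let $N \in \mathcal C$. A \emph{step over $N$} is a set $M \prec H$ of size
$\omega_1$ such that $\omega_1 \subseteq M$ and $N(M) \cap M = N \cap H$.
\end{definition}

Note that then $N(M) \cap \omega_1 = N \cap \omega_1$. The existence of steps
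is a familiar consequence of reflection. We give the proof since we need
this exact form.

\begin{lemma}
For every $N \in \mathcal C$ and every countable $a \subseteq H$, there is a
step $M$ over $N$ with $a \subseteq M$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the set of functions from $[H]^{\omega_1}$ to $H$, and
let $X := H \cup \mathcal F$. Say that $M$ \emph{suits} a countable set
$A \subseteq X$ if $M \prec H$, $|M| = \omega_1$,
$\omega_1 \cup (A \cap H) \subseteq M$, and for all
$f \in A \cap \mathcal F$, $f(M) \in M$ implies $f(M) \in A$. If $M$ suits
$N \cap X$, then $M$ is a step over $N$. Call $A$ \emph{bad} if some
countable set $a_A \subseteq H$ is included in no $M$ which suits $A$. It is
enough to show that the bad sets are nonstationary, for then each
$N \in \mathcal C$ contains a club avoiding them, and $N \cap X$ is in that
club.

Suppose that the bad sets are stationary. Then so is the set $S$ of those
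$N \in \mathcal C$ which contain the map $A \mapsto a_A$ and for which
$N \cap X$ is bad. Let $\langle N_\xi : \xi < \omega_1 \rangle$ be given by
$\rp$ for $S$, and let $M := H \cap \bigcup_\xi N_\xi$. Choose a countable
$N^* \prec H(\chi)$ containing $H$ and the chain, such that
$N_\delta \in S$ for $\delta := N^* \cap \omega_1$. Then
$N^* \cap M = N_\delta \cap H$. For $f \in N_\delta \cap \mathcal F$ we have
$f(M) \in N^*$, so $M$ suits $A := N_\delta \cap X$. But $N_\delta$ belongs
to a later member of the chain which lies in $S$, and hence
$a_A \subseteq M$. This is a contradiction.
\end{proof}

A step $M$ over $N$ adds the new ordinal $M \cap \omega_2$ to the model.
Taking $\omega_1$ many steps in succession therefore proves Chang's
conjecture.

\begin{lemma}
Let $M$ be a step over $N$. Suppose that $N(M) \subseteq N' \in \mathcal C$
and $N' \cap \omega_1 = N \cap \omega_1$. Then:
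\begin{enumerate}
\item $N' \cap M = N \cap H$;
\item $N'[G] \cap M[G] = (N \cap H)[G]$;
\item if two subsets of $M \cap \lambda$ belong to $N'[G]$ and agree on $N$,
then they are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a bijection from $\omega_1$ to $M$ in $N(M)$. So
$N' \cap M = N(M) \cap M$, which gives (1). If $z \in N'[G] \cap M[G]$, then
by elementarity $N'[G]$ contains a name $\tau \in M$ for $z$. Since
$N'[G] \cap V = N'$, (1) implies that $\tau \in N \cap H$. This gives (2).
For (3), the least ordinal at which the two sets differ would lie in
$N' \cap M$, and hence in $N$.
\end{proof}

We now let two models grow from a common root, each step covering everything
which has appeared so far.

\begin{definition}
Let $R \in \mathcal C$. A \emph{zigzag over $R$} is a sequence
$p = \langle (M_\xi,i_\xi) : \xi < \alpha \rangle$ in $V$, with
$\alpha < \omega_1$ and each $i_\xi \in \{0,1\}$, for which there are models
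$N_i^\xi \in \mathcal C$, for $i < 2$ and $\xi \le \alpha$, such that:
\begin{enumerate}
\item $N_0^0 = N_1^0 = R$, and $N_i^\xi = \bigcup_{\zeta < \xi} N_i^\zeta$
for limit $\xi$;
\item $M_\xi$ is a step over $N_{i_\xi}^\xi$ which includes
$(N_0^\xi \cup N_1^\xi) \cap H$;
\item $N_{i_\xi}^{\xi+1} = N_{i_\xi}^\xi(M_\xi)$ and
$N_{1-i_\xi}^{\xi+1} = N_{1-i_\xi}^\xi$.
\end{enumerate}
\end{definition}

We call $i_\xi$ the \emph{color} of the step $M_\xi$, and we write
$\lh(p) := \alpha$, $N_i^p := N_i^\alpha$ and $K_i^p := N_i^p \cap H$. A
zigzag is \emph{balanced} if its length is a limit ordinal in which both
colors occur cofinally.

All of the models $N_i^\xi$ have the same intersection with $\omega_1$. If
$\xi < \zeta$, then $M_\xi \in M_\zeta$, and so $M_\xi \subseteq M_\zeta$.
The zigzags over $R$, ordered by end extension, form a $\sigma$-closed poset.
By Lemma 3.2 the balanced ones are dense. For the rest of the section we fix
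$R$ and work in $V[G]$.

\begin{lemma}
For every zigzag $p$, $K_0^p[G] \cap K_1^p[G] = (R \cap H)[G]$.
\end{lemma}

\begin{proof}
Suppose that $z$ lies in the left side but not in the right. For $i < 2$, the
least $\xi$ with $z \in (N_i^\xi \cap H)[G]$ has the form $\xi_i + 1$, where
$M_{\xi_i}$ has color $i$. By symmetry assume that $\xi_0 < \xi_1$. Then
$z \in M_{\xi_1}[G]$. Lemma 3.3(2) gives $z \in (N_1^{\xi_1} \cap H)[G]$,
contradicting the choice of $\xi_1$.
\end{proof}

\begin{definition}
Let $p$ be a zigzag and $q$ an extension of $p$. A set $u \subseteq \lambda$
in $V[G]$ \emph{follows $p$ in $q$} if $u \cap M_\xi \in N_{i_\xi}^q[G]$ for
all $\xi < \lh(p)$. For $r \subseteq R \cap \lambda$, we say that $p$
\emph{blocks} $r$ if no set $u$ with $u \cap R = r$ follows $p$ in any
extension of $p$.
\end{definition}

If $u$ follows $p$ in $q$, then it follows every initial segment of $p$ in
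every extension of $q$. Consequently, if $p$ blocks $r$, then so do all
extensions of $p$.

The reason for interleaving is that a set which follows a zigzag is
determined by its trace on the root.

\begin{lemma}
Suppose that $p$ is balanced, $u$ and $u'$ both follow $p$ in $q$, and
$u \cap R = u' \cap R$. Then $u \cap M_\xi = u' \cap M_\xi$ for all
$\xi < \lh(p)$.
\end{lemma}

\begin{proof}
Let $D := u \triangle u'$. By Lemma 3.3(3), if $\xi < \lh(p)$ and $D$ meets
$M_\xi$, then $D$ meets $N_{i_\xi}^\xi$. So if the conclusion fails, there is
a least $\tau < \lh(p)$ such that $D$ meets $N_0^\tau \cup N_1^\tau$. Since
$D$ misses $R$, $\tau$ is a successor ordinal $\zeta + 1$. By symmetry assume
that $i_\zeta = 0$, so that $D$ meets $N_0^\tau$. Let $\xi$ be the first stage
after $\zeta$ with color $1$. It exists because $p$ is balanced. Then
$N_0^\tau \cap \lambda \subseteq M_\xi$, so $D$ meets $M_\xi$. Hence $D$ meets
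$N_1^\xi = N_1^\zeta$, which contradicts the minimality of $\tau$.
\end{proof}

The next proposition is the heart of the argument.

\begin{proposition}
Let $r \subseteq R \cap \lambda$ be in $V[G]$. Then either $r = t \cap R$ for
some $t \subseteq \lambda$ in $(R \cap H)[G]$, or every zigzag over $R$ has
an extension which blocks $r$.
\end{proposition}

\begin{proof}
Assume that no extension of the zigzag $p_0$ blocks $r$. We may take $p_0$ to
be balanced. Fix a name $\dot r$ for $r$ and a condition $e \in G$ which
forces this assumption.

For any $p'$ extending $p_0$, consider the set of $q$ extending $p'$ such
that some $u$ with $u \cap R = \dot r$ follows $p'$ in $q$. The condition $e$
forces that this set is dense open among the extensions of $p'$. Using
Lemma 1.3, build in $V$ an increasing sequence of balanced zigzags $p_n$ such
that $e$ forces that some $u_n$ with $u_n \cap R = \dot r$ follows $p_n$ in
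$p_{n+1}$. Their union $p$ is a balanced zigzag.

Suppose that $u \cap R = r$ and $u$ follows $p$ in some extension of $p$. By
Lemma 3.7, $u$ agrees with $u_n$ on the steps of $p_n$, for every $n$. So all
such sets $u$ have the same intersection $v$ with the union of the steps of
$p$. At least one such $u$ exists, since $p$ does not block $r$. Note that
the union of the steps of $p$ includes $K_0^p \cup K_1^p$.

For $i < 2$, an \emph{$i$-continuation} is a triple $(q,M,w)$ satisfying:
\begin{enumerate}
\item $q$ is a zigzag extending $p^\frown (M,i)$, all of whose steps beyond
$p$ have color $i$;
\item $w \subseteq M \cap \lambda$ and $w \in N_i^q[G]$;
\item $w \cap K_i^p = v \cap K_i^p$.
\end{enumerate}

For each $i < 2$ and each countable $a \subseteq H$ in $V$, there is an
$i$-continuation with $a \subseteq M$. Indeed, by Lemma 3.2 choose
$M \supseteq a$ such that $p^\frown (M,i)$ is a zigzag. It does not block
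$r$, so some $u$ with $u \cap R = r$ follows it in an extension $q'$. Delete
from $q'$ all steps of color $1-i$ beyond $p$. The result is a zigzag $q$
with $N_i^q = N_i^{q'}$, and $(q,M,u \cap M)$ is an $i$-continuation.

We claim that if $(q,M,w)$ is an $i$-continuation, $(q',M',w')$ is a
$(1-i)$-continuation, and $K_i^q \subseteq M'$, then $w = w' \cap M$. Append
to $q$ the steps of $q'$ beyond $p$. This gives a zigzag $q^*$, because
$N_{1-i}^q = N_{1-i}^p$ and all of the appended steps include $K_i^q$. Some
$u$ with $u \cap R = r$ follows $q^*$ in an extension $q^{**}$. This $u$
agrees with $v$ on $K_0^p \cup K_1^p$. So $u \cap M$ and $w$ are subsets of
$M \cap \lambda$ in $N_i^{q^{**}}[G]$ which agree on $N_i^p$. By
Lemma 3.3(3), $u \cap M = w$. In the same way $u \cap M' = w'$. As
$M \subseteq M'$, the claim follows.

Now let $(q,M,w)$ and $(q',M',w')$ be any two continuations. We check that
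$w$ and $w'$ agree on $M \cap M'$. If they have the same color, apply the
claim to each of them and one large enough continuation of the other color.
If their colors differ, use the claim to write $w = w'' \cap M$ for a
continuation $(q'',M'',w'')$ of the same color as $q'$, and apply the first
case to $w'$ and $w''$.

Let $t \subseteq \lambda$ be the union of the sets $w$ over all
continuations. Then $t \in V[G]$, and $t \cap M = w$ for every continuation
$(q,M,w)$. In particular, $t \cap R = v \cap R = r$. For $i < 2$, choose an
$i$-continuation $(q,M,w)$ such that $M$ contains a name for $t$. Since
$M[G] \prec H[G]$, $t$ is the only subset of $\lambda$ in $M[G]$ whose
intersection with $M$ is $w$. So $t$ is definable from $M$, $G$, $\lambda$
and $w$, and hence $t \in N_i^q[G]$. By Lemma 3.3(2), $t \in K_i^p[G]$. This
holds for both values of $i$, so $t \in (R \cap H)[G]$ by Lemma 3.5.
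\end{proof}

\section{Separating Systems}

We next build a perfect tree of models in which every two branches form a
zigzag. Given a family $\langle K_s : s \in 2^{<\omega} \rangle$ and a real
$x \in 2^\omega$, possibly in a generic extension, let
$K_x := \bigcup_n K_{x \restriction n}$. For $K \subseteq H$, say that a set
$u \subseteq \lambda$ in $V[G]$ is \emph{approximated by $K$} if
$u \cap b \in K[G]$ for every $b \in K$ of size at most $\omega_1$.

\begin{definition}
A \emph{separating system} is a family
$\langle K_s : s \in 2^{<\omega} \rangle$ in $V$ of countable elementary
substructures of $H$ containing $\q$ and $\lambda$, which increase along
branches and all have the same intersection with $\omega_1$, such that $\q$
forces the following for all distinct $x, y \in 2^\omega \cap V[G]$:
\begin{enumerate}
\item there is $Z \in K_x$ of size $\omega_1$ with
$K_x[G] \cap K_y[G] \subseteq Z[G]$;
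\item if $u \subseteq \lambda$ is approximated by both $K_x$ and $K_y$, then
$u \cap K_x = t \cap K_x$ for some $t \subseteq \lambda$ in $K_x[G]$.
\end{enumerate}
\end{definition}

Observe that a separating system is a member of $H$.

\begin{thm}
For every $N \in \mathcal C$ there is a family
$\langle N_s : s \in 2^{<\omega} \rangle$ in $\mathcal C$, increasing along
branches, such that $N_\emptyset = N$ and the sets $K_s := N_s \cap H$ form a
separating system.
\end{thm}

\begin{proof}
Write $s \wedge s'$ for the longest common initial segment of $s$ and $s'$.
We construct the models level by level in $V$. For distinct $s, s' \in 2^n$
we also construct a balanced zigzag $p_{s,s'}$ over $N_{s \wedge s'}$ whose
two final models are $N_s$ and $N_{s'}$. The lexicographically smaller node
has color $0$.

Suppose that level $n$ is complete. Each $s \in 2^{n+1}$ starts with the
model $N_{s \restriction n}$. A pair $s, s'$ starts with the zigzag
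$p_{s \restriction n, s' \restriction n}$ if
$s \restriction n \ne s' \restriction n$, and with the empty zigzag
otherwise. We enlarge the models by steps, each of which includes the traces
on $H$ of the current models at all nodes of level $n+1$. A step taken at $s$
is appended to every zigzag involving $s$. Thus each pair always has a zigzag
leading to its current models. There are two kinds of tasks.

\begin{enumerate}
\item[(a)] Given $s \in 2^{n+1}$, take one step at $s$. This is possible by
Lemma 3.2.
\item[(b)] Given distinct $s, s' \in 2^{n+1}$ and a name
$\dot w \in K_{s \restriction n} \cup K_{s' \restriction n}$, put
$R := N_{s \wedge s'}$. Extend the zigzag of $s, s'$ so that $\q$ forces:
either it blocks $\dot w \cap R \cap \lambda$, or this set equals $t \cap R$
for some $t \subseteq \lambda$ in $(R \cap H)[G]$.
\end{enumerate}

To carry out (b), first perform (a) at $s$. Any further steps of the zigzag
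of $s, s'$ include this step, and hence include the traces of the models at
the other nodes. Now apply Proposition 3.8 and Lemma 1.3. The property
obtained persists when the zigzag is extended.

List the tasks in order type $\omega$, with each task of type (a) occurring
infinitely often. Perform them in order and take unions. The resulting
zigzags are balanced, and level $n+1$ is complete.

It remains to verify (1) and (2) of Definition 4.1. Work in $V[G]$, and let
$x \ne y$ be reals. Put $R := N_{x \wedge y}$. For $n > |x \wedge y|$ let
$p_n := p_{x \restriction n, y \restriction n}$. These zigzags belong to $V$,
and each properly extends the previous one. Denote their steps by $M_\xi$
and the colors by $i_\xi$. The sets $K_x$ and $K_y$ are, in some order,
$\bigcup_n K_0^{p_n}$ and $\bigcup_n K_1^{p_n}$. By Lemma 3.5,
$K_x[G] \cap K_y[G] = (R \cap H)[G]$. So any step on the side of $x$
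witnesses (1).

For (2), suppose that $u$ is approximated by $K_x$ and $K_y$. We first show
that for each $n$, $u$ follows $p_n$ in some $p_m$. Let $M$ be a step of
$p_{n+1}$ beyond $p_n$. There is $k > n$ with
$u \cap M \in K_0^{p_k}[G] \cup K_1^{p_k}[G]$. Let $m := k+1$. Given
$\xi < \lh(p_n)$, choose a step $M'$ of $p_m$ beyond $p_k$ with color
$i := i_\xi$. Both $u \cap M$ and $M_\xi$ are in $M'[G]$, and therefore so is
$u \cap M_\xi$. By the assumption on $u$, we also have
$u \cap M_\xi \in N_i^{p_l}[G]$ for some $l \ge m$. Lemma 3.3(2), applied to
the step $M'$, gives $u \cap M_\xi \in N_i^{p_m}[G]$, as required.

It follows that no $p_n$ blocks $r := u \cap R$. The set $u \cap M_0$ has a
name $\dot w \in K_{x \restriction n} \cup K_{y \restriction n}$ for some
$n > |x \wedge y|$, and $r = \dot w^G \cap R \cap \lambda$. By task (b) at
level $n+1$, $r = t \cap R$ for some $t \subseteq \lambda$ in
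$(R \cap H)[G]$. Since $t \in R[G]$, the set $t$ follows each $p_n$ in $p_n$.
By Lemma 3.7, $u$ and $t$ agree on every $M_\xi$. The union of these steps
includes $K_x$, so $u \cap K_x = t \cap K_x$.
\end{proof}

This is already enough for the tree property, by the counting argument of
\cite{TW}. The following corollary is not used later.

\begin{corollary}
Assume $\rp$ and $2^\omega > \omega_1$. Then every c.c.c.\ forcing poset
forces the tree property at $\omega_2$.
\end{corollary}

\begin{proof}
Let $\lambda := \omega_2$, and let $\dot T \in H$ be a name for an
$\omega_2$-tree $T$ with underlying set $\omega_2$. Apply Theorem 4.2 with
$\dot T \in N$. Fix $\gamma < \omega_2$ above every $K_s \cap \omega_2$. For
each real $x$ in $V$, the model $N_x := \bigcup_n N_{x \restriction n}$ is in
$\mathcal C$. Choose a step $M_x$ over it with $\gamma \in M_x$, and a node
$v_x \in N_x(M_x)[G]$ of height $M_x \cap \omega_2$.

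Level $\gamma$ has size at most $\omega_1$, so there are $x \ne y$ such that
$v_x$ and $v_y$ have the same set $u$ of predecessors of height less than
$\gamma$. For $\alpha \in K_x \cap \omega_2$, level $\alpha$ is included in
$M_x[G]$. So the member of $u$ on that level lies in $K_x[G]$, by
Lemma 3.3(2). It follows that $u$ is approximated by $K_x$, and likewise by
$K_y$. Hence $u \cap K_x = t \cap K_x$ for some $t \subseteq \omega_2$ in
$K_x[G]$. By elementarity, $t$ is a chain which meets every level of $T$.
\end{proof}

\section{Guessing Models}

We keep the notation $\q$, $\lambda$, $\theta$, $H$, $\chi$ and $G$. Our
guessing models will have the form $M[G]$, where $M$ contains many separating
systems but omits a branch through them. To find $M$ we add a Cohen real and
then collapse. This device was used by Krueger \cite{krueger} to separate
variants of internal approachability; see also \cite{VW}. If $\mathcal T$ is
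a separating system, we write $K^{\mathcal T}_s$ and $K^{\mathcal T}_x$ for
its models and their unions along branches.

\begin{lemma}
Assume $\mm$ or $\pfa^+$, and let $a \in H$. Then there are $M \prec H$ of
size $\omega_1$, with $\omega_1 \cup \{ a, \q, \lambda \} \subseteq M$, and a
real $x \in 2^\omega \setminus M$, such that
$$
\{ K^{\mathcal T}_x : \mathcal T \in M \text{ is a separating system} \}
$$
is stationary in $[M]^\omega$.
\end{lemma}

\begin{proof}
Let $c \in 2^\omega$ be a Cohen real over $V$. In $V[c]$, let $\mathcal S$ be
the collection of sets $K^{\mathcal T}_c$, where $\mathcal T \in V$ is a
separating system with $a \in K^{\mathcal T}_\emptyset$.

We claim that for every stationary $A \subseteq \omega_1$ in $V$, the set
$\{ K \in \mathcal S : K \cap \omega_1 \in A \}$ is stationary in
$[H]^\omega$ in $V[c]$. Let $f : H^{<\omega} \to H$ be in $V[c]$, with a name
$\dot f \in H(\chi)^V$. Choose $N \in \mathcal C$ with $a, \dot f \in N$ and
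$N \cap \omega_1 \in A$, and apply Theorem 4.2. Each $N_s$ contains $\dot f$
and satisfies $N_s[c] \cap V = N_s$, so each $K_s$ is closed under $f$. Hence
$K_c$ is closed under $f$, and $K_c \cap \omega_1 \in A$. This proves the
claim.

Over $V[c]$, add a surjection $e : \omega_1 \to H$ with countable conditions.
This forcing is $\sigma$-closed, so it preserves the stationary sets in the
claim. Therefore
$$
S := \{ \delta < \omega_1 : e[\delta] \in \mathcal S \}
$$
has stationary intersection with every stationary subset of $\omega_1$ in
$V$. Under $\pfa^+$, let $\p$ be this two-step iteration, which is proper.
Under $\mm$, let $\p$ be this iteration followed by the forcing which shoots
a club through $S$ with countable closed conditions. The last step preserves
the stationary subsets of $S$, so $\p$ preserves the stationary subsets of
$\omega_1$ in $V$.

For $\delta \in S$ let $\mathcal T_\delta \in V$ witness that
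$e[\delta] \in \mathcal S$, and fix names for all of these objects. The
following statements are forced:
\begin{enumerate}
\item for $\delta \in S$, $e[\delta] = K_c^{\mathcal T_\delta}$ and
$\mathcal T_\delta$ is in the range of $e$;
\item every countable ordinal is in the range of $e$;
\item $c$ is not in the range of $e$.
\end{enumerate}

There are $\omega_1$ many dense sets which ensure that a filter interprets
the names so that (1)--(3) hold in $V$. We use the sets deciding each
$c \restriction n$, each $e(\xi)$, and whether $\delta \in S$. For
$\delta \in S$ we decide $\mathcal T_\delta$ and a preimage of it under $e$.
For $\xi < \delta$ we decide some $n$ with
$e(\xi) \in K^{\mathcal T_\delta}_{c \restriction n}$. For $n, k < \omega$ we
decide a preimage below $\delta$ of the $k$th member of
$K^{\mathcal T_\delta}_{c \restriction n}$, under an enumeration fixed in
$V$. For (2) we decide a preimage of each countable ordinal. For (3), if
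$e(\xi)$ is a real, we decide a coordinate at which it differs from $c$.

Choose a filter meeting these dense sets which interprets $S$ as a stationary
set. Under $\pfa^+$ this is part of the axiom. Under $\mm$, another
$\omega_1$ many dense sets make the interpretation of $S$ contain a club. Let
$x$ be the interpretation of $c$, and let $M$ be the range of the
interpretation of $e$. By (1), $M$ is the union of a chain of elementary
substructures of $H$ containing $a$, $\q$ and $\lambda$. The remaining
requirements follow from (1)--(3) and the stationarity of the interpretation
of $S$.
\end{proof}

\begin{proposition}
Let $M$ and $x$ be as in Lemma 5.1, and assume that there are no weak Kurepa
trees in $V[G]$. Suppose that $d \subseteq M \cap \lambda$ is in $V[G]$, and
$d \cap b \in M[G]$ for every countable $b \in M[G]$. Then $d = t \cap M$ for
some $t \subseteq \lambda$ in $M[G]$.
\end{proposition}

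\begin{proof}
Work in $V[G]$, where the set in Lemma 5.1 is still stationary. Choose a
countable $N^* \prec H(\chi)^{V[G]}$ containing $M$, $G$ and $d$, such that
$N^* \cap M = K_x$ for a separating system
$\mathcal T = \langle K_s : s \in 2^{<\omega} \rangle$ in $M$. Let
$\delta := N^* \cap \omega_1$. By elementarity,
$$
N^* \cap M[G] = K_x[G].
$$
Since $x \in V \setminus M$, we have $x \notin M[G]$. This yields the
following principle.

\bigskip

\noindent $(*)$ If a property of reals is definable in $H[G]$ from parameters
in $M[G]$ and holds of $x$, then it holds of some real $y \ne x$.

\bigskip

We first prove that $d \cap b \in M[G]$ for every $b \in M$ of size
$\omega_1$. By the elementarity of $N^*$, it suffices to consider
$b \in K_x$. Fix a bijection $f : \omega_1 \to b$ in $K_x$, and let
$z := f^{-1}[d]$. Then $z \in N^*$. By the assumption on $d$,
$z \cap \xi \in M[G]$ for all $\xi < \omega_1$. Hence $z \cap \xi \in K_x[G]$
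for all $\xi < \delta$.

This is a property of $x$ with parameters $\mathcal T$, $G$, $\delta$ and
$z \cap \delta$, all of which lie in $M[G]$. By $(*)$ there is $y \ne x$ such
that $z \cap \xi \in K_y[G]$ for all $\xi < \delta$. Definition 4.1(1) now
gives $Z \in K_x$ of size $\omega_1$ such that $z \cap \xi \in Z[G]$ for all
$\xi < \delta$. Since $Z \in N^*$, the same is true for all $\xi < \omega_1$.

Let $\mathcal B$ be the family of subsets of $\omega_1$ whose intersections
with countable ordinals all lie in $Z[G]$. As there are no weak Kurepa trees,
$|\mathcal B| \le \omega_1$. Since $\mathcal B$ is definable from $Z[G]$, it
belongs to $M[G]$, and so it is included in $M[G]$. Therefore $z \in M[G]$,
and $d \cap b = f[z] \in M[G]$.

Now let $Y$ be the union of all members of $\bigcup_s K_s$ which have size at
most $\omega_1$. Then $Y \in M$ and $|Y| \le \omega_1$, so $u := d \cap Y$ is
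in $M[G]$. For $b \in K_x$ of size at most $\omega_1$,
$$
u \cap b = d \cap b \in N^* \cap M[G] = K_x[G].
$$
Thus $u$ is approximated by $K_x$. Applying $(*)$ with parameters
$\mathcal T$, $G$ and $u$, we find that $u$ is also approximated by $K_y$ for
some $y \ne x$. By Definition 4.1(2), there is $t \subseteq \lambda$ in
$K_x[G]$ such that $t \cap K_x = u \cap K_x = d \cap K_x$. So $d$ and
$t \cap M$ are members of $N^*$ which have the same intersection with $N^*$.
By elementarity they are equal.
\end{proof}

\begin{thm}
Assume $\mm$ or $\pfa^+$. Then every c.c.c.\ forcing poset forces $\isp$.
\end{thm}

\begin{proof}
Let $\q$ be c.c.c.\ and let $\lambda \ge \omega_2$ be regular. Let $\dot X$
be a name for the $H(\lambda)$ of the extension, and let $\dot F$ be a name
for a function from $\dot X^{<\omega}$ to $\dot X$. Choose a regular $\theta$
with $\q, \lambda, \dot X, \dot F \in H(\theta)$. Let $M$ be given by
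Lemma 5.1 for $a := (\dot X,\dot F)$. Let $G$ be a $V$-generic filter on
$\q$, and put
$$
N := M[G] \cap H(\lambda)^{V[G]}.
$$
Then $N \prec H(\lambda)^{V[G]}$ has size $\omega_1$ and is closed under
$\dot F^G$. Since $\omega_1 \subseteq N$, we have
$N \cap \omega_2 \in \omega_2$. Also $N \cap On = M \cap \lambda$.

To see that $N$ is $\omega_1$-guessing, let $d \subseteq N \cap \alpha$ for
an ordinal $\alpha \in N$, and suppose that $d \cap b \in N$ for all
countable $b \in N$. If $b \in M[G]$ is countable, then
$b \cap \lambda \in N$, and hence $d \cap b \in M[G]$. By Theorem 2.2 there
are no weak Kurepa trees in $V[G]$. So Proposition 5.2 gives
$t \subseteq \lambda$ in $M[G]$ with $d = t \cap M$. Then
$t \cap \alpha \in N$ and $d = (t \cap \alpha) \cap N$.
\end{proof}

\section{The consistency result}

We can now strengthen the consistency theorem of \cite{CK}, starting from the
same hypotheses.

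\begin{thm}
Assume $\mathsf{GCH}$. Let $\kappa$ be supercompact, and let
$\lambda \ge \kappa$ be a cardinal of uncountable cofinality. Then there is a
generic extension in which:
\begin{enumerate}
\item $\kappa = \omega_2$ and $2^\omega = \lambda$;
\item $\isp$ holds, and it holds in every further c.c.c.\ extension;
\item if $\lambda$ is regular, then Martin's axiom holds.
\end{enumerate}
In particular, in this model the tree property at $\omega_2$ is
indestructible under all c.c.c.\ forcings.
\end{thm}

\begin{proof}
Force $\mm$ by the iteration of \cite{FMS}, which is $\kappa$-c.c., has size
$\kappa$, and makes $\kappa = \omega_2$. By \cite{FMS}, $\mm$ implies that
$\mu^{\omega_1} = \mu$ for all regular $\mu \ge \omega_2$. Hence
$\lambda^\omega = \lambda$ in the extension. If $\lambda$ is regular, then
counting nice names also gives $\lambda^{<\lambda} = \lambda$.

For regular $\lambda$, continue with the usual c.c.c.\ iteration for Martin's
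axiom and $2^\omega = \lambda$. For singular $\lambda$, add $\lambda$ Cohen
reals. A two-step iteration of c.c.c.\ posets is c.c.c. So the resulting
model and all of its c.c.c.\ extensions are c.c.c.\ extensions of a model of
$\mm$, and Theorem 5.3 applies to them.
\end{proof}

The range of values in (1) is the largest possible, since $\isp$ refutes
$\mathsf{CH}$ and the continuum has uncountable cofinality. In Theorem 5.3,
``c.c.c.'' cannot be replaced by ``proper'', because adding a Cohen subset of
$\omega_1$ forces $\mathsf{CH}$. Nor can the hypothesis be weakened to $\isp$
itself, by the model of \cite{LS}.

We have not been able to decide whether $\pfa$ alone suffices in Theorem 5.3.
The proof goes beyond $\pfa$ in its use of $\rp$, which supplies the steps
and Chang's conjecture, and in the preservation of stationarity in Lemma 5.1.

\end{document}
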